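# Nefness of line bundles of square zero in positive characteristic, with an application to twelve points on a quadric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a first-order condition under which nefness of a line bundle of self-intersection zero spreads from one member of a family of surfaces to a Zariski neighborhood. The base may have positive or mixed characteristic, where nefness is not open in general. As an application, the class $(2,3)-\sum E_i$ is nef on the blowup of $\mathbb P^1\times\mathbb P^1$ at twelve general points over $\overline{\mathbb F}_p$, and it is positive on all curves up to any prescribed degree. This is a partial result on Keel's question about strictly nef line bundles. The question itself is not settled here.

## §0 Introduction and statement of results

A line bundle $L$ is **nef** if $L\cdot C\ge 0$ for every curve $C$, and **strictly nef** if all these inequalities are strict. These are infinitely many conditions. The usual way to check them is to find a section of a power of $L$, which leaves only the curves in its zero locus to be examined.

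Over $\overline{\mathbb F}_p$ such sections are plentiful. Every nef and big line bundle on a surface is semi-ample, by [Artin62] and [Keel99, 0.3]. This led Keel to ask:

**0.0 Question** ([Keel03, 0.9]). Is every strictly nef line bundle on a smooth projective surface over $\overline{\mathbb F}_p$ ample?

A counter-example would have $L^2=0$, no curve with $L\cdot C<0$, and no curve with $L\cdot C=0$. In particular no power of $L$ would have a section, so nefness would need some other proof.

Over an uncountable field, one can deform a nef line bundle and take a very general member of the family. Over $\overline{\mathbb F}_p$ this argument gives nothing. It discards countably many closed subsets of the base, and these may contain every closed point.

Our main result gives a situation in which finitely many closed subsets suffice.

**0.1 Definition.** A smooth curve $D$ on a smooth surface $X$ is **non-split** if the sequence
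$$0\to T_D\to T_X|_D\to N_{D/X}\to 0$$
does not split.

For a smooth fibre of a fibration, this means that the Kodaira–Spencer class is non-zero. Conventions on families are in (0.9).

**0.2 Theorem.** *Let $\mathcal X\to T$ be a family of surfaces over a Noetherian scheme, let $L$ be a line bundle on $\mathcal X$, and let $o\in T$. Suppose $L_o=\mathcal O(D)$ for a non-split smooth curve $D\subset X_o$ of genus two with $D^2=0$. Then $L_t$ is nef for all $t$ in a Zariski open neighborhood of $o$.*

No multiple of $D$ is assumed to deform. Theorem (0.2) comes from a statement valid in every genus.

**0.3 Theorem.** *Let $\mathcal X\to T$, $L$ and $o$ be a family, a line bundle and a point. Suppose $L_o=\mathcal O(D)$ for a smooth curve $D$ with $D^2=0$ and $\Omega^1_{X_o}|_D$ ample. Then there are an open neighborhood $U$ of $o$ and constants $d,\epsilon>0$ with the following property. If $t\in U$ and $C\subset X_t$ is a curve with $L\cdot C\le 0$ and $H\cdot C>d$, then*

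1. $g(C)-1\ge \epsilon\, H\cdot C$,
2. $L\cdot C\ge 2-g(D)$.

### Application to twelve points

Let $Q=\mathbb P^1\times\mathbb P^1$, and let $T_{12}\subset Q^{12}_{\mathbb Z}$ parameterize twelve distinct ordered points. Let $\mathcal X\to T_{12}$ be the family of blowups of $Q$, with exceptional divisors $E_i$. Put
$$L=\mathcal O(2,3)-E_1-\dots-E_{12}.$$
Since $L_t^2=0$, no $L_t$ is ample.

**0.4 Theorem.**

1. *There is an open set $U\subset T_{12}$, mapping onto $\operatorname{Spec}\mathbb Z$, such that $L_t$ is nef for all $t\in U$.*
2. *If $\eta$ is the generic point of any fibre of $T_{12}\to\operatorname{Spec}\mathbb Z$, then $L_\eta$ is strictly nef.*

Thus in characteristic zero $L_\eta$ is strictly nef and has no effective multiple, while its reductions are nef over a whole open subset of a model. Over finite fields we get:

**0.5 Corollary.** *Fix a prime $p$ and a number $M$, and let $q$ run over the powers of $p$. For a proportion $1-O(1/q)$ of the points $t\in T_{12}(\mathbb F_q)$, the bundle $L_t$ is nef and is positive on every curve of degree at most $M$. For these $t$,*
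$$H^0(X_t,mL_t)=0\qquad\text{for } 1\le m\le M/(L\cdot H).$$

This falls short of answering (0.0). Curves with $L\cdot C<0$ are excluded in every degree, but curves with $L\cdot C=0$ are excluded only up to degree $M$. See (2.4).

### Brief overview of related literature

Mumford's strictly nef non-ample line bundle lives on a complex ruled surface; see [Hartshorne70, I.10]. Biswas and Subramanian [BS11] showed that $\mathbb P^1$-bundles give no such example over $\overline{\mathbb F}_p$.

Totaro [Totaro09, 6.1] found nef line bundles that are not semi-ample on smooth surfaces over $\overline{\mathbb F}_p$. His surfaces belong to the family of (0.4), with the twelve points on a curve of bidegree $(2,3)$, and that curve proves nefness. Twelve general points lie on no such curve. Langer [Langer11] proposed Nagata's classes on blowups of the plane as candidates for (0.0), and noted the difficulty over countable fields.

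Nefness is not open in general in positive or mixed characteristic. See [Langer13], which builds on examples of Monsky and Brenner. The content of (0.2) lies mainly in these characteristics. In characteristic zero, inequalities of Miyaoka–Yau type offer other ways to control curves of small genus.

Two ideas below are borrowed. Bounding curves by symmetric differentials is Bogomolov's method [Bogomolov77]. Our surfaces may be rational, so we first twist by a high power of $L$, which costs nothing on curves with $L\cdot C\le 0$. Differentiating an equation with respect to its singular point, as in (2.3), comes from [EL93] and [Xu94].

### Overview of contents

Theorems (0.3) and (0.2) are proved in §1. The application to twelve points is in §2.

### 0.9 Notation and conventions

A *family of surfaces* is a smooth morphism $\mathcal X\to T$ with geometrically connected two-dimensional fibres, together with a closed embedding $\mathcal X\subset\mathbb P^N_T$. The base is always Noetherian. We write $H$ for the hyperplane class, and *degree* means $H$-degree.

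For $t\in T$, the symbols $X_t$ and $L_t$ refer to the geometric fibre. Its canonical class is $K$. Curves are integral and projective. The geometric genus of $C$ is $g(C)$ and the arithmetic genus is $p_a(C)$. Tensor products of line bundles are often written additively.

## §1 Proof of the main theorem

We start with curves of bounded degree, which present no difficulty.

**1.0 Lemma.** *Let $L$ be a line bundle on a family $\mathcal X\to T$, and fix integers $d$ and $a$. There is a closed set $Z\subset T$ such that:*

1. *if $X_t$ contains a curve of degree at most $d$ with $L\cdot C\le a$, then $t\in Z$;*
2. *if $t\in Z$, then $X_t$ carries a non-zero effective one-cycle of $L$-degree at most $a$.*

*Proof.* A curve of degree $e$ in projective space has $0\le p_a\le (e-1)(e-2)/2$. So curves of degree at most $d$ have finitely many Hilbert polynomials. The corresponding part of $\operatorname{Hilb}(\mathcal X/T)$ is proper over $T$. On it the $L$-degree $\chi(L|_C)-\chi(\mathcal O_C)$ is locally constant. Take for $Z$ the image of the locus where this is at most $a$. ∎

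For curves of large degree we use symmetric differentials. The next two lemmas concern only the special fibre.

**1.1 Lemma.** *Let $E$ be an ample vector bundle on a smooth curve $D$, and let $H$ be a line bundle on $D$. For some $n\ge1$, the bundle $V=\operatorname{Sym}^nE\otimes H^{-1}$ has the following property. For every line bundle $P$ of degree zero, $V\otimes P$ is globally generated and $h^0(V\otimes P)=\chi(V)$.*

*Proof.* Fix a line bundle $A$ of degree $g(D)+1$. By Serre vanishing on $\mathbb P(E)$, we may choose $n$ with $H^1(V\otimes A^{-1})=0$.

If $\deg P'\ge -1$, then $P'\otimes A$ has a section. So $A^{-1}\subset P'$ with torsion quotient, and $H^1(V\otimes P')=0$. Apply this to $P'=P$ and to $P'=P(-x)$ for each $x\in D$. ∎

**1.2 Lemma.** *Let $D$ be a smooth curve with $D^2=0$ on a smooth projective surface $X$. Let $V$ be a vector bundle on $X$ such that $V|_D$ has the property in (1.1), and put $c=\chi(V|_D)$. For $j\ge0$:*

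1. *$\chi(V(jD))=\chi(V)+jc$ and $h^2(V(jD))\le h^2(V)$.*
2. *If a subspace $W\subset H^0(V(jD))$ does not generate $V(jD)$ at the generic point of $X$, then*
$$\dim W\le h^0(V)+j(c-1).$$

*Proof.* The bundle $\mathcal O(iD)|_D$ has degree zero. So (1) follows from the sequences
$$0\to V((i-1)D)\to V(iD)\to V(iD)|_D\to0 .$$

In (2) there is a saturated subsheaf $G\subset V$ of smaller rank with $W\subset H^0(G(jD))$. Since $V/G$ is torsion free, $G(iD)|_D\to V(iD)|_D$ is injective, and its image has smaller rank. The target is globally generated and has $c$ independent sections. Hence $h^0(G(iD)|_D)\le c-1$. The same sequences for $G$ now give
$$h^0(G(jD))\le h^0(G)+j(c-1)\le h^0(V)+j(c-1).\qquad ∎$$

The growth rates $c$ and $c-1$ differ. This lets us pass to the generic fibre without deforming $D$.

**1.3 Proposition.** *In the situation of (0.3), assume $T$ is integral. There are a non-empty open set $U_0\subset T$ and integers $n,j,d_0\ge1$ such that*
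$$n\,(2g(C)-2)+j\,L\cdot C\ \ge\ H\cdot C \tag{1.3.1}$$
*for every $t\in U_0$ and every curve $C\subset X_t$ of degree greater than $d_0$.*

*Proof.* Choose $n$ by applying (1.1) to $\Omega^1_{X_o}|_D$ and $H|_D$. Put
$$V=\operatorname{Sym}^n\Omega^1_{\mathcal X/T}\otimes H^{-1},\qquad V_j=V\otimes L^{j},\qquad c=\chi(V|_D).$$
Let $\eta$ be the generic point of $T$. The Euler characteristic is constant in the family and $h^2$ is upper semicontinuous. So (1.2.1) gives
$$h^0(X_\eta,V_j)\ \ge\ jc+\chi(X_o,V)-h^2(X_o,V).$$
Fix $j$ so large that
$$h^0(X_\eta,V_j)>h^0(X_o,V)+j(c-1). \tag{1.3.2}$$

We claim that global sections generate $V_j$ at the generic point of $X_\eta$. If $o=\eta$, this is (1.2.2).

Otherwise choose a discrete valuation ring $R$ that dominates $\mathcal O_{T,o}$ and has the same fraction field [EGAII, 7.1.7]. Let $\kappa$ be its residue field. The $R$-module $H^0(\mathcal X_R,V_j)$ is free of rank $h^0(X_\eta,V_j)$, and its reduction injects into $H^0(\mathcal X_\kappa,V_j)$. Extend scalars to an algebraically closed field over which $D$ is defined. By (1.3.2) and (1.2.2), the image generates $V_j$ at the generic point of the closed fibre.

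Since $V$ has rank $n+1$, there are therefore sections $s_0,\dots,s_n$ over $R$ whose wedge is non-zero on the closed fibre. The wedge is then non-zero on the generic fibre too, which proves the claim.

Spread out $s_0,\dots,s_n$ from the generic fibre to a non-empty open set $U_0$. Shrink $U_0$ so that $s_0\wedge\dots\wedge s_n$ vanishes identically on no fibre. Its zero divisor $B_t\subset X_t$ has degree independent of $t$. Let $d_0\ge 1$ be at least this degree.

Let $C\subset X_t$ have degree greater than $d_0$, with normalization $\nu:\tilde C\to X_t$. Then $C\not\subset B_t$, so the $s_i$ generate $\nu^*V_j$ generically. The map $\nu$ is birational onto its image, so $\nu^*\Omega^1_{X_t}\to\omega_{\tilde C}$ is generically surjective in every characteristic. Hence some $s_i$ has non-zero image in
$$H^0\big(\tilde C,\ \omega_{\tilde C}^{\,n}\otimes\nu^*(L^j\otimes H^{-1})\big).$$
This line bundle therefore has non-negative degree, which is (1.3.1). ∎

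*Proof of (0.3).* Call a subset $S\subset T$ *good* if there are $d,\epsilon>0$ such that (0.3.1) holds for all $t\in S$. A finite union of good sets is good.

We show by Noetherian induction that for every closed set $Z\subset T$ there is an open set $U\ni o$ with $Z\cap U$ good. We may assume that $Z$ is irreducible and contains $o$. Apply (1.3) to $Z$ with its reduced structure. When $L\cdot C\le0$, inequality (1.3.1) gives $g(C)-1\ge H\cdot C/2n$. So $Z\setminus Z'$ is good for some proper closed subset $Z'\subset Z$, and the induction hypothesis applies to $Z'$. Taking $Z=T$ proves (1).

For (2), shrink $U$ so that it is connected. The numbers $K^2$, $K\cdot H$, $L\cdot H>0$, $L^2=0$ and $K\cdot L=2g(D)-2$ are then constant on $U$. Given $C$ as in the statement, put $A=2C+K$. By adjunction and (1),
$$A^2=8(p_a(C)-1)+K^2\ge 8\epsilon\,H\cdot C+K^2,\qquad A\cdot H=2H\cdot C+K\cdot H.$$
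After increasing $d$, both numbers are positive. So $A$ lies in the interior of the positive cone of $X_t$, while $L$ is a non-zero class on its boundary. The Hodge index theorem gives
$$0<A\cdot L=2L\cdot C+2g(D)-2 .$$
Since $L\cdot C$ is an integer, (2) follows. ∎

In genus two, the ampleness required in (0.3) follows from (0.1).

**1.4 Lemma.** *If $D\subset X$ is a non-split smooth curve of genus two with $D^2=0$, then $E=\Omega^1_X|_D$ is ample.*

*Proof.* We have a non-split sequence $0\to N^{-1}\to E\to\omega_D\to0$ with $\deg N=0$. On the surface $\mathbb P(E)$ of rank one quotients, let $\xi$ be the tautological class and $F$ a fibre. Then
$$\xi^2=2,\qquad K_{\mathbb P(E)}\equiv-2\xi+4F .$$
The quotient $\omega_D$ defines a section $\Sigma\equiv\xi$. As $\Sigma^2>0$, the class $\xi$ is nef. By Nakai's criterion it suffices to exclude a curve $\Gamma$ with $\xi\cdot\Gamma=0$.

Such a curve has class $a(\xi-2F)$, where $a=\Gamma\cdot F\ge1$. By adjunction,
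$$2p_a(\Gamma)-2=4a-2a^2=2-2(a-1)^2 .$$
Since $\Gamma$ dominates $D$, we have $p_a(\Gamma)\ge2$, and so $a=1$. Then $\Gamma$ is a section disjoint from $\Sigma$. It splits the sequence, a contradiction. ∎

*Proof of (0.2).* By (1.4) we may apply (0.3) with $g(D)=2$. It shows that, for $t$ in a neighborhood $U$ of $o$, every curve with $L\cdot C<0$ has degree at most $d$. Let $Z$ be the closed set of (1.0) for this $d$ and $a=-1$. The bundle $L_o$ is nef, since $D$ is irreducible and $D^2=0$. Hence $o\notin Z$, and $L_t$ is nef for all $t\in U\setminus Z$. ∎

## §2 Twelve points on a quadric

In this section $\mathcal X\to T_{12}$ and $L$ are as in (0.4). Fix a prime field $k_0$ with algebraic closure $k$. Let $\eta$ be the generic point of $T_{12}\otimes k_0$.

**2.1 Lemma.** *There is a point $o\in T_{12}(k)$ such that $L_o$ is the fibre class of a morphism $X_o\to\mathbb P^1$ whose fibres are all integral, and one fibre is a non-split smooth curve of genus two.*

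*Proof.* Let $D\subset Q$ be a smooth curve of bidegree $(2,3)$. It has genus two. Its normal bundle has degree $12$, so $h^0(N_{D/Q})=11$. Every section of $N_{D/Q}$ is the restriction of a form of bidegree $(2,3)$, because $H^1(\mathcal O_Q)=0$. On the other hand, $T_Q|_D$ is a sum of line bundles of degrees $6$ and $4$, so $h^0(T_Q|_D)=8$.

The non-integral members of $|\mathcal O(2,3)|=\mathbb P^{11}$ form a closed set of dimension $9$. Its largest component consists of the divisors of type $(0,1)+(2,2)$.

It follows that a general form $f'$ of bidegree $(2,3)$ has three properties:

- The section $\sigma=f'|_D$ of $N_{D/Q}$ has twelve simple zeros $P_1,\dots,P_{12}$.
- The section $\sigma$ does not lift to $H^0(T_Q|_D)$.
- Every member of the pencil spanned by $D$ and $\{f'=0\}$ is integral.

Let $o=(P_1,\dots,P_{12})$. The pencil gives the required morphism, with $D$ as a fibre.

The differential of $X_o\to Q$ identifies $N_{D/X_o}$ with the subsheaf $N_{D/Q}(-\sum P_i)$ of $N_{D/Q}$. So $\sigma$ comes from a section of $N_{D/X_o}$. A splitting would lift that section to $T_{X_o}|_D$, and hence would lift $\sigma$ to $T_Q|_D$. Therefore $D$ is non-split in $X_o$. ∎

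*Proof of (0.4.1).* Apply (0.2) at the point given by (2.1) in each characteristic, and take the union of the resulting neighborhoods. ∎

In particular $L_\eta$ is nef. To see that it is strictly nef, we show that no multiple of it has a section.

**2.2 Lemma.** *For all $m\ge 1$ and all $i$, we have $h^0(X_\eta,mL+E_i)\le1$.*

*Proof.* By semicontinuity it is enough to find one configuration where the inequality holds. Put the twelve points on a smooth curve $D$ of bidegree $(2,3)$. Then $L=\mathcal O(D)$ on the blowup, and $N=L|_D=\mathcal O_D(2,3)(-\sum P_l)$.

Fix $P_i$ and vary the other points. Then $N$ ranges over a dense subset of $\operatorname{Pic}^0(D)$. For $j\ge1$, the map $N\mapsto N^j(P_i)$ is onto the surface $\operatorname{Pic}^1(D)$, in which the effective classes form a curve. So for a general choice, $H^0(D,N^j(P_i))=0$ for $1\le j\le m$. The sequences
$$0\to\mathcal O(E_i+(j-1)D)\to\mathcal O(E_i+jD)\to N^j(P_i)\to0$$
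then give $h^0(mL+E_i)=h^0(E_i)=1$. ∎

**2.3 Lemma.** *For all $m\ge1$, we have $H^0(X_\eta,mL)=0$.*

*Proof.* The residue field of $\eta$ is $\mathbb K=k_0(a_1,b_1,\dots,a_{12},b_{12})$, and the points are $P_i=(a_i,b_i)$. Put $\mathfrak m_i=(x-a_i,\,y-b_i)\subset\mathbb K[x,y]$. A section of $mL$ over $\mathbb K$ is a polynomial of bidegree at most $(2m,3m)$ lying in every $\mathfrak m_i^m$.

Suppose the lemma fails, and take $m$ minimal. Twelve generic points impose independent conditions on the twelve-dimensional space $H^0(\mathcal O(2,3))$, so $m\ge2$. By flat base change there is a non-zero section $f$ defined over $\mathbb K$. Scale it so that one of its coefficients is $1$.

The derivation $\partial/\partial a_i$ preserves $\mathfrak m_l^m$ for $l\ne i$, and it maps $\mathfrak m_i^m$ into $\mathfrak m_i^{m-1}$. So $\partial f/\partial a_i$ is a section of $mL+E_i$, and by (2.2) it is a multiple of $f$. Its coefficient in the normalized position is zero. Hence $\partial f/\partial a_i=0$.

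The derivation $\partial/\partial x+\partial/\partial a_i$ kills both generators of $\mathfrak m_i$, so it preserves $\mathfrak m_i^m$. Therefore
$$\frac{\partial f}{\partial x}=\Big(\frac{\partial}{\partial x}+\frac{\partial}{\partial a_i}\Big)f\ \in\ \mathfrak m_i^m\qquad\text{for every }i .$$
Thus $\partial f/\partial x$ is a section of $mL-\mathcal O(1,0)$. That class has intersection number $-3$ with the nef class $L$, so $\partial f/\partial x=0$. In the same way $\partial f/\partial y=0$.

In characteristic zero, $f$ is then a non-zero constant, which is impossible since it vanishes at $P_1$. In characteristic $p$, we have $f=h^p$ with $h\in\overline{\mathbb K}[x,y]$. Put $m'=\lceil m/p\rceil$. Then $h$ has bidegree at most $(2m',3m')$ and multiplicity at least $m'$ at each $P_i$. So $m'L$ has a non-zero section. Since $1\le m'<m$, this contradicts the choice of $m$. ∎

*Proof of (0.4.2).* Suppose $C\subset X_\eta$ is a curve with $L\cdot C=0$. Its class is an integral combination of the two rulings and the $E_i$, so it extends to a line bundle on $\mathcal X$. By semicontinuity this class is effective on the surface $X_o$ of (2.1). There it has degree zero against the fibre class, and all fibres are integral. So the class is $mL$ for some $m\ge1$, contradicting (2.3). ∎

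*Proof of (0.5).* Take $k_0=\mathbb F_p$. Apply (1.0) to $T_{12}\otimes\mathbb F_p$ with $d=\lfloor M\rfloor$ and $a=0$. By (0.4.2), the resulting closed set $Z$ does not contain $\eta$. So $(U\otimes\mathbb F_p)\setminus Z$ is a dense open subset of $Q^{12}_{\mathbb F_p}$, and its complement has $O(q^{23})$ points over $\mathbb F_q$.

For $t$ in this open set, $L_t$ is nef and is positive on all curves of degree at most $M$. Every component of a member of $|mL_t|$ would have $L$-degree zero and degree at most $m\,L\cdot H$. This gives the last assertion. ∎

**2.4 Remark.** The method of §1 cannot exclude the remaining curves. A curve $C\in|mL_t|$ has $p_a(C)=m+1$, which is compatible with the linear genus bound (0.3.1). The proof of (2.3) does exclude such curves, but it differentiates with respect to the coordinates of the points, and $\overline{\mathbb F}_p$ has no non-zero derivations. A negative answer to (0.0) would follow from a single point $t\in U(\overline{\mathbb F}_p)$ for which $X_t$ has no curve of $L$-degree zero. We do not know whether such a point exists.
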